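\documentclass[12pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
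\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[Derived equivalent twisted K3 surfaces by hand]{Derived equivalent twisted K3 surfaces \\[2pt] with and without rational points, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascher, Dasaratha, Perry, and Zhou showed that over $\bQ$, $\bQ_2$, and $\bR$, a twisted K3 surface with a rational point can be derived equivalent to one without. We give a short proof that uses no computer, no Brauer--Manin obstruction, and no semiorthogonal decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\alpha)$ be a twisted K3 surface over a field $k$, that is, a K3 surface together with a class $\alpha\in\Br(X)$. Its $k$-points are the points $\xi\in X(k)$ with $\alpha(\xi)=0$. Hassett and Tschinkel~\cite{HT} posed the following problem.

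\begin{question}
Suppose two twisted K3 surfaces over $k$ have $k$-linearly equivalent derived categories. If one of them has a $k$-point, must the other?
\end{question}

For trivial Brauer classes they obtained positive answers over $\bR$ and over finite fields, among other cases. Ascher, Dasaratha, Perry, and Zhou~\cite{ADPZ} showed that in general the answer is no. Untwisted counterexamples were later found for other kinds of varieties~\cite{AAFH}. Our aim is to give simpler proofs of the two theorems of~\cite{ADPZ}.

Both concern a construction studied by van Geemen~\cite{vG} and by Hassett and V\'arilly-Alvarado~\cite{HVA}. Let $k$ be a field of characteristic different from $2$. A form $F(x,y)$ of bidegree $(2,2)$ defines a divisor $Z\subset\bP^2\times\bP^2$ and a double cover $Y\colon w^2=F(x,y)$. The two projections $Y\to\bP^2$ are quadric surface fibrations. When their discriminant curves are smooth, the lines in their fibers give rise to twisted K3 surfaces $(X_1,\alpha_1)$ and $(X_2,\alpha_2)$.

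\begin{theorem}[{\cite[Theorem 1.1]{ADPZ}}]
\label{thm-equivalence}
Whenever both discriminant curves are smooth, the categories $\Db(X_1,\alpha_1)$ and $\Db(X_2,\alpha_2)$ are $k$-linearly equivalent.
\end{theorem}

The proof in~\cite{ADPZ} embeds both categories in $\Db(Y)$ by Kuznetsov's theorem on quadric fibrations~\cite{Kuz}, and compares them by mutations. We write down a kernel on $X_1\times X_2$ instead. Since $F$ is a quadratic form in $y$ and also in $x$, it has a square root $a$ in one Clifford algebra and a square root $b$ in another. The kernel is the image of $a-b$. That it gives an equivalence comes down to a comparison of coefficients and one Euler characteristic.

The tools are familiar. Full Clifford algebras are used as Azumaya algebras on double planes in~\cite{IOOV}. Ingalls and Khalid~\cite{IK} use a graded Clifford algebra to construct an explicit equivalence in the related case of a net of quadrics in $\bP^5$. The periodic complex formed by $a\pm b$ comes from the theory of matrix factorizations~\cite{Eis}, and the passage from $\Hom$ and $\chi$ to all Ext groups follows Mukai~\cite{Muk} and Bridgeland~\cite{Bri}.

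The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{ADPZ}}]
\label{thm-main}
Let $k$ be $\bQ$, $\bQ_2$, or $\bR$. For a suitable $Z$, there are classes $\alpha_i'\in\Br(X_i)$, differing from $\alpha_i$ by classes pulled back from $\Br(k)$, such that:
\begin{enumerate}
\item $\Db(X_1,\alpha_1')$ and $\Db(X_2,\alpha_2')$ are $k$-linearly equivalent,
\item $(X_1,\alpha_1')$ has no $k$-point,
\item $(X_2,\alpha_2')$ has a $k$-point.
\end{enumerate}
\end{theorem}

In~\cite{ADPZ} this is deduced from a Brauer--Manin obstruction on $X_1$, following~\cite{HVA}. That requires control of $\alpha_1$ at every place, including machine computations at primes of bad reduction with up to $55$ digits. We use a local obstruction. For a product $F=q(x)r(y)$, the equation of $X_1$ degenerates to $t^2=-\det(r)\,q(x)^3$, and it is easy to make this insoluble over $\bR$ and $\bQ_2$. Insolubility survives a small perturbation of $F$. We perturb so that the discriminants become smooth and one fiber of the second projection contains a rational line.

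This gives one explicit $Z$ for all three fields, with $\alpha_i'=\alpha_i$ and $X_1(k)=\emptyset$. The method also applies to every number field and every $p$-adic field (Remark~\ref{rem-fields}). The surface $X_1$ of~\cite{ADPZ} has the further property of being everywhere locally soluble. This is not part of Theorem~\ref{thm-main}, and our surface does not share it.

\section{The twisted K3 surfaces and their Clifford algebras}
\label{sec-construction}

In Sections~\ref{sec-construction} and~\ref{sec-equivalence}, $k$ is any field of characteristic different from $2$.

\subsection{Quadric fibrations}
\label{subsec-fibrations}
Let $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$, and write
\begin{equation*}
F(x,y)=y^TQ_1(x)\,y=x^TQ_2(y)\,x,
\end{equation*}
where the $Q_i$ are symmetric $3\times3$ matrices of quadratic forms. The $i$-th projection $\pi_i\colon Y\to\bP^2$ has discriminant $D_i=\{\det Q_i=0\}$. We assume that both $D_i$ are smooth sextic curves. Then the double planes
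\begin{equation*}
X_i=\{t^2=-\det Q_i\}\subset\bP(1,1,1,3)
\end{equation*}
are K3 surfaces. We use smoothness through the following well-known fact (compare \cite[Section 3]{HVA}).

\begin{lemma}
\label{lem-rank}
At every geometric point $(x,y)$ of $\bP^2\times\bP^2$, the matrices $Q_1(x)$ and $Q_2(y)$ have rank at least $2$, and the vectors $Q_1(x)y$ and $Q_2(y)x$ are not both zero.
\end{lemma}

\begin{proof}
With $\partial_j=\partial/\partial x_j$, we have $\partial_j\det Q_1=\tr(\adj(Q_1)\,\partial_jQ_1)$. If $Q_1(x)$ has rank at most $1$, its adjugate vanishes and $D_1$ is singular at $x$. The same applies to $Q_2$. If $Q_1(x)y=0$, then $\adj Q_1(x)=c\,yy^T$ for a scalar $c$. The gradient of $\det Q_1$ at $x\in D_1$ is then $c\,(\partial_jF)_j=2c\,Q_2(y)x$, and it must be nonzero.
\end{proof}

We recall the definition of $\alpha_i$. By the lemma, the fibers of $\pi_i$ have at most isolated singularities. The Stein factorization of the relative variety of lines $\cF_i\to\bP^2$ is therefore $\cF_i\to X_i\to\bP^2$, where the first map is a smooth conic bundle \cite[Proposition 3.3]{HVV}. The class of this conic bundle is $\alpha_i\in\Br(X_i)$.

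\subsection{Clifford algebras}
Let $C_1$ be the $k[x_0,x_1,x_2]$-algebra generated by $u_0,u_1,u_2$, and $C_2$ the $k[y_0,y_1,y_2]$-algebra generated by $v_0,v_1,v_2$, subject to
\begin{equation*}
u_ju_l+u_lu_j=2Q_1(x)_{jl},\qquad v_jv_l+v_lv_j=2Q_2(y)_{jl}.
\end{equation*}
These relations say that
\begin{equation}
\label{eq-squares}
\Big(\sum y_ju_j\Big)^2=F(x,y)=\Big(\sum x_jv_j\Big)^2.
\end{equation}
Give all the $x_j,y_j,u_j,v_j$ degree $1$. As a Clifford algebra, $C_i$ is free over its polynomial ring on the eight ordered products of distinct generators. It thus defines a sheaf of algebras $\cA_i$ on $\bP^2$ with underlying bundle $\cO\oplus\cO(-1)^{3}\oplus\cO(-2)^{3}\oplus\cO(-3)$. In particular,
\begin{equation}
\label{eq-sections}
H^0(\cA_i(n))=(C_i)_n\quad\text{and}\quad\chi(\cA_i(n))=4n^2+2.
\end{equation}

\begin{lemma}
\label{lem-azumaya}
The sheaf $\cA_i$ is the pushforward of a quaternion Azumaya algebra on $X_i$ of class $\alpha_i$, in which the generators $u_j$ (respectively $v_j$) have trace zero.
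\end{lemma}

\begin{proof}
Take $i=1$ and put $t=\frac12(u_0u_1u_2-u_2u_1u_0)$. Work near a point of a chart $x_j=1$. By Lemma~\ref{lem-rank}, a change of basis of determinant $1$ replaces $u_0,u_1,u_2$ by anticommuting elements $e_0,e_1,e_2$ such that $e_0^2$ and $e_1^2$ are units. The expression for $t$ is alternating in its three arguments, so $t=e_0e_1e_2$. Hence $t$ is central and $t^2=-\det Q_1$, which makes $\cA_1$ a sheaf of algebras on $X_1$. The elements $1,e_0,e_1,e_0e_1$ and their products with $t$ form a basis over $\cO_{\bP^2}$. So $\cA_1$ is locally the quaternion algebra $(e_0^2,e_1^2)$ over $\cO_{X_1}$. The elements $e_0$, $e_1$, and $e_2=t(e_0e_1)^{-1}$ have trace zero.

Over the function field $k(X_1)$, the $u_j$ form a basis of the trace zero quaternions. By~\eqref{eq-squares}, the conic associated with $\cA_1$ is thus $F(x,\cdot)=0$. The generic fiber of $\cF_1\to X_1$ is a ruling of the smooth quadric $w^2=F(x,\cdot)$. Intersecting its lines with the plane $w=0$ identifies it with the same conic. As $\Br(X_1)$ injects into $\Br(k(X_1))$, the class of $\cA_1$ is $\alpha_1$.
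\end{proof}

From now on we regard $\cA_i$ as a sheaf on $X_i$.

\section{The derived equivalence}
\label{sec-equivalence}

\subsection{Conventions}
We identify $\Db(X_i,\alpha_i)$ with the bounded derived category $\Db(X_i,\cA_i)$ of coherent right $\cA_i$-modules, and write $\chi(-,-)=\sum(-1)^j\dim_k\Ext^j(-,-)$. See~\cite{Cal} for the basic formalism. A module over an Azumaya algebra is locally projective if it is a vector bundle. Since $\omega_{X_i}$ is trivial, $[2]$ is a Serre functor on $\Db(X_i,\cA_i)$. In particular, two modules have $\Ext^j=0$ unless $0\le j\le2$.

We use the following standard formal criterion.

\begin{lemma}[{\cite{Bri, BKR}; see \cite[Corollary 1.56]{Huy}}]
\label{lem-criterion}
Let $\Phi\colon\cT\to\cT'$ be an exact functor, with left and right adjoints, between nonzero $k$-linear triangulated categories that both have Serre functor $[2]$. Suppose that $\cT'$ is indecomposable, and that $\Phi$ is bijective on $\Ext^j(W,W')$ for all $j$ and all $W,W'$ in a spanning class of $\cT$. Then $\Phi$ is an equivalence.
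\end{lemma}

The simple $\cA_i$-modules, which are supported at closed points, form a spanning class. Indeed, a nonzero complex maps nontrivially to a shift of a simple quotient of its top cohomology sheaf, and Serre duality gives a nonzero map to it from another shift. The category $\Db(X_i,\cA_i)$ is also indecomposable. Since $\End(\cA_i)=k$, the object $\cA_i$ lies in one factor of any orthogonal decomposition. Every simple module is a quotient of $\cA_i$ and so lies in the same factor. The other factor is then zero.

\subsection{The kernel}
Let $p_1,p_2$ be the projections of $X_1\times X_2$. View $\cB=p_1^*\cA_1\otimes p_2^*\cA_2$ as a left $\cA_1$-module and a right $\cA_2$-module. Let $a$ be right multiplication by $\sum y_ju_j$ on the first factor, and $b$ left multiplication by $\sum x_jv_j$ on the second. These are commuting bimodule maps $\cB\to\cB(1,1)$, and $a^2=b^2$ by~\eqref{eq-squares}. So we have a complex
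\begin{equation}
\label{eq-complex}
\cdots\to\cB(-1,-1)\xrightarrow{a+b}\cB\xrightarrow{a-b}\cB(1,1)\xrightarrow{a+b}\cB(2,2)\to\cdots.
\end{equation}

\begin{lemma}
\label{lem-exact}
The complex~\eqref{eq-complex} is exact, and the images of its maps are vector bundles.
\end{lemma}

\begin{proof}
Fix a geometric point, lying over $(x,y)$. There each $\cA_i$ is a $2\times2$ matrix algebra. The fiber of $\cB$ is a sum of four copies of $\bar k^2\otimes\bar k^2$, on which $a$ and $b$ act as $\bar a\otimes1$ and $1\otimes\bar b$, with $\bar a$ and $\bar b$ of trace zero. If $\bar a=0$, the Clifford relations give $Q_1(x)y=0$. If $\bar b=0$, they give $Q_2(y)x=0$. By Lemma~\ref{lem-rank} and symmetry, we may assume $\bar a\ne0$.

Then $\bar a$ is not a scalar, so some vector $z$ is linearly independent of $\bar az$. Both maps $a\pm b$ are injective on $z\otimes\bar k^2$, so they have rank at least $2$ on $\bar k^2\otimes\bar k^2$. Their product is zero, so both ranks equal $2$. Thus the maps in~\eqref{eq-complex} have constant rank, and the complex is exact on every fiber.
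\end{proof}

Let $\cK$ be the image of $a-b\colon\cB\to\cB(1,1)$, and define a $k$-linear functor
\begin{equation*}
\Phi\colon\Db(X_1,\cA_1)\to\Db(X_2,\cA_2),\qquad \Phi(W)=\mathrm{R}p_{2*}(p_1^*W\otimes_{\cA_1}\cK).
\end{equation*}
By Grothendieck duality it has the right adjoint $\mathrm{R}p_{1*}\cHom_{\cA_2}(\cK,p_2^*(-))[2]$. This is also a left adjoint, because both Serre functors are $[2]$.

By Lemma~\ref{lem-exact}, all images in~\eqref{eq-complex} are locally projective over $p_1^*\cA_1$. Hence the complex stays exact after applying $p_1^*W\otimes_{\cA_1}-$ for a module $W$, and $\Phi$ takes modules of finite length to modules.

\subsection{Proof of Theorem~\ref{thm-equivalence}}
We show that $\Phi$ is an equivalence. All the computation is in the next statement.

\begin{proposition}
\label{prop-key}
Let $W$ and $W'$ be $\cA_1$-modules of finite length. Then:
\begin{enumerate}
\item $\Phi\colon\Hom(W,W')\to\Hom(\Phi W,\Phi W')$ is bijective,
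\item $\chi(W,W')=\chi(\Phi W,\Phi W')=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By flat base change we may assume that $k$ is algebraically closed.

(1) Choose coordinates so that $W$ and $W'$ are supported in the chart $x_0=1$. They are then finite-dimensional modules over $C_1/(x_0-1)$. Tensoring~\eqref{eq-complex} with $W$ gives an exact sequence on $X_2$,
\begin{equation*}
W\otimes_k\cA_2(-1)\xrightarrow{a+b}W\otimes_k\cA_2\xrightarrow{a-b}W\otimes_k\cA_2(1)\xrightarrow{a+b}W\otimes_k\cA_2(2),
\end{equation*}
in which $\Phi W$ is the image of the middle map. Here
\begin{equation*}
a=\sum u_j\otimes y_j\quad\text{and}\quad b=1\otimes v_0+x_1\otimes v_1+x_2\otimes v_2
\end{equation*}
are viewed in $\End_k(W)\otimes(C_2)_1$. Write $a',b'$ for the corresponding elements for $W'$. Since $\Phi W$ is a cokernel of $a+b$ and $\Phi W'$ is a kernel of $a'+b'$, \eqref{eq-sections} identifies morphisms $\Phi W\to\Phi W'$ with elements
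\begin{equation*}
\varphi\in\Hom_k(W,W')\otimes(C_2)_1\quad\text{such that}\quad\varphi\,(a+b)=0=(a'+b')\,\varphi.
\end{equation*}
For a module map $g$, the morphism $\Phi(g)$ corresponds to $g(a-b)$, whose coefficient of $v_0$ is $-g$. This proves injectivity.

Conversely, given $\varphi$, let $-g\in\Hom_k(W,W')$ be its coefficient of $v_0$. Let $C'\subset C_2$ be the subalgebra generated by $v_1$, $v_2$, and the $y_j$. Then $1,v_0$ is a basis of $C_2$ both as a left and as a right $C'$-module. The elements $\psi=\varphi-g(a-b)$ and $a+b-v_0$ are matrices over $C'$, and
\begin{equation*}
0=\psi\,(a+b)=\psi\,(a+b-v_0)+\psi\,v_0.
\end{equation*}
Hence $\psi=0$. The same argument on the other side shows that $\varphi=(a'-b')g$. Comparing coefficients in $g(a-b)=(a'-b')g$, we see that $g$ commutes with all $u_j$ and $x_j$. So $g$ is a module map and $\varphi=\Phi(g)$.

(2) Each closed point $\xi\in X_1$ supports a unique simple module, and $\cA_1|_\xi$ is a sum of two copies of it. As $\cA_1$ is \'etale locally a matrix algebra, the self-Ext groups of this module have dimensions $1,2,1$. Additivity gives $\chi(W,W')=0$. It also reduces the second equality to the case of the modules $\Phi(\cA_1|_\xi)=\cK_\xi$, where $\cK_\xi=\cK|_{\{\xi\}\times X_2}$.

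The vector bundles $\cHom_{\cA_2}(\cK_\xi,\cK_{\xi'})$ form a flat family over $X_1\times X_1$. So their Hilbert polynomial $P(n)=\chi(\cK_\xi,\cK_{\xi'}(n))$ does not depend on $(\xi,\xi')$. The automorphism $u_j\mapsto-u_j$ of $C_1$ lifts the involution $\iota\colon t\mapsto-t$ of $X_1$, and it turns $a+b$ into $-(a-b)$. Thus~\eqref{eq-complex} yields an exact sequence
\begin{equation*}
0\to\cK_{\iota\xi}(-1)\to\cA_2^{\oplus4}\to\cK_\xi\to0.
\end{equation*}
Using it in both arguments of $\chi$, together with~\eqref{eq-sections}, we get
\begin{equation*}
P(n-1)+2P(n)+P(n+1)=16(4n^2+2).
\end{equation*}
The polynomial $16n^2$ is a solution. It is the only one, because the operator on the left multiplies leading coefficients by $4$. Hence $P(0)=0$.
\end{proof}

By Lemma~\ref{lem-criterion}, it remains to show that
\begin{equation*}
\Phi^j\colon\Ext^j(W,W')\to\Ext^j(\Phi W,\Phi W')
\end{equation*}
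is bijective for simple modules $W,W'$ and $j=0,1,2$. The two sides have equal dimension: for $j=0$ by Proposition~\ref{prop-key}(1), for $j=2$ by Serre duality, and then for $j=1$ by Proposition~\ref{prop-key}(2). So we need only check injectivity, which we know for $j=0$.

Suppose an extension of $W$ by $W'$ splits after applying $\Phi$. Its middle term has finite length, so by Proposition~\ref{prop-key}(1) the splitting comes from a splitting of the extension itself. Thus $\Phi^1$ is injective, and hence bijective.

For $j=2$, both sides vanish unless $W\cong W'$, so let $W=W'$. By Serre duality, $\Ext^2(W,W)$ has dimension one over the division ring $\End(W)$. It therefore suffices to show $\Phi^2\neq0$. Since $\chi(\Phi W,\Phi W)=0$, the group $\Ext^1(\Phi W,\Phi W)$ is nonzero. By Serre duality it contains two classes with nonzero Yoneda product. Both lie in the image of $\Phi^1$, so their product lies in the image of $\Phi^2$. \qed

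\section{Proof of Theorem~\ref{thm-main}}

Consider the symmetric matrices
\begin{equation*}
M(x)=\begin{pmatrix}2x_0x_1&x_0^2&x_2^2\\ x_0^2&2x_1x_2&x_1^2\\ x_2^2&x_1^2&2x_2x_0\end{pmatrix},
\qquad
J=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.
\end{equation*}
Up to a factor $3$, the first is the Hessian matrix of Klein's quartic $x_0^3x_1+x_1^3x_2+x_2^3x_0$. The form
\begin{equation*}
G(x,y)=y^TM(x)\,y=2\sum_{j\in\bZ/3}x_jy_j(x_jy_{j+1}+x_{j+1}y_j)
\end{equation*}
is symmetric in $x$ and $y$. Put $s(x)=x_0^2+x_1^2+x_2^2$ and $r(y)=y^TJy=2y_0y_1+y_2^2$. Our example is
\begin{equation*}
F(x,y)=16\,G(x,y)-25\,s(x)\,r(y),
\end{equation*}
for which
\begin{equation*}
Q_1(x)=16M(x)-25s(x)J,\qquad Q_2(y)=16M(y)-25r(y)I.
\end{equation*}
We verify the three assertions of the theorem with $\alpha_i'=\alpha_i$.

\subsection{Smoothness and the equivalence}
Modulo $5$, both $Q_i$ reduce to $M$, and
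\begin{equation*}
\det M=10x_0^2x_1^2x_2^2-2(x_0x_1^5+x_1x_2^5+x_2x_0^5).
\end{equation*}
In characteristic $5$ its partial derivatives are $-2x_1^5$, $-2x_2^5$, $-2x_0^5$, which have no common zero in $\bP^2$. So $D_1$ and $D_2$ are smooth modulo $5$, and therefore in characteristic $0$. Theorem~\ref{thm-equivalence} now gives (1).

\subsection{No points on $X_1$}
Let $K$ be $\bR$ or $\bQ_2$. A sum of four squares has no nontrivial zero over $K$ (for $\bQ_2$, reduce a primitive zero modulo $8$). For nonzero $x\in K^3$ we therefore have $s=s(x)\ne0$, and $-s$ is not a square. Write
\begin{equation*}
-\det Q_1(x)=-(25s)^3\det(I-N),\qquad N=\frac{16}{25s}\,JM(x).
\end{equation*}
We claim that $\det(I-N)$ is a nonzero square in $K$.

Let $K=\bR$. The squares of the entries of $M(x)$ sum to $2s^2$, so the operator norm of $N$ is at most $16\sqrt2/25<1$. Hence $\det(I-N)>0$.

Let $K=\bQ_2$. Scaling $x$ does not change $N$, so we may take $x\in\bZ_2^3$ primitive. Then $4\nmid s$, so $N\equiv0\pmod 8$ and $\det(I-N)\equiv1\pmod8$. This proves the claim.

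It follows that $-\det Q_1(x)$ is never a square in $K$. Thus $X_1$ has no point over $\bR$ or $\bQ_2$, and hence none over $\bQ$. This gives (2).

\subsection{A point on $(X_2,\alpha_2)$}
The fiber of $\pi_2$ over $y=(1:0:0)$ is the quadric $w^2=32x_0x_1$. It contains the line $w=x_0=0$, which is a $\bQ$-point of $\cF_2$. Let $\eta\in X_2(\bQ)$ be its image. The fiber of $\cF_2\to X_2$ over $\eta$ is a conic with a rational point, so $\alpha_2(\eta)=0$. This gives (3) over $\bQ$, and hence over $\bQ_2$ and $\bR$. \qed

\begin{remark}
\label{rem-fields}
Theorem~\ref{thm-main} holds for every subfield $k$ of $\bR$ or of a finite extension of $\bQ_p$, and in particular for every number field. Let $K$ be the closure of $k$. Square classes in $K^\times$ are open, so the quaternion division algebra over $K$ can be written as $(c,d)$ with $c,d\in k^\times$. Then $q(x)=cx_0^2+dx_1^2-cdx_2^2$ is a nonsquare for all nonzero $x\in K^3$. Take $F=q(x)r(y)+\varepsilon G(x,y)$ with $\varepsilon\in k$. At $\varepsilon=0$ we have $-\det Q_1=q^3$. The nonsquares are open in $K$ and the set $\{\max_j|x_j|=1\}$ is compact, so $X_1(K)=\emptyset$ for all small $\varepsilon$. Both discriminants are smooth for $G$, and hence for all but finitely many $\varepsilon$. The fiber of $\pi_2$ over $(1:0:0)$ always contains the line $w=x_0=0$.
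\end{remark}

\end{document}
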